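\documentclass{amsart}

\title[Leaf conjugacy on 3-dimensional nilmanifolds]
{A short proof of leaf conjugacy on 3-dimensional nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Eu}{E^u}
\newcommand{\Es}{E^s}
\newcommand{\Ec}{E^c}
\newcommand{\Ecs}{E^{cs}}
\newcommand{\Ecu}{E^{cu}}
\newcommand{\Cph}{C_{\mathrm{ph}}}
\newcommand{\inv}{^{-1}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{\bf Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short proof of Hammerlindl's theorem that an absolutely partially
hyperbolic diffeomorphism of a compact 3-dimensional nilmanifold is leaf
conjugate to an automorphism. A single argument covers the 3-torus and the
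Heisenberg manifolds, and it proves dynamical coherence along the way.
\end{abstract}

\maketitle

\section{Introduction}

By the work of J.~Franks and A.~Manning \cite{Franks,Manning}, an Anosov
diffeomorphism of a nilmanifold is determined, up to conjugacy, by its action
on the fundamental group. A \emph{partially hyperbolic} diffeomorphism has an
invariant splitting
\[ TM=\Eu\oplus\Ec\oplus\Es \]
in which the behaviour along $\Ec$ is only required to be weaker than the
expansion of $\Eu$ and the contraction of $\Es$. For such a map, one can expect
the fundamental group to determine no more than the way the center leaves are
permuted. Accordingly, two systems $f$ and $g$ with center foliations are called
\emph{leaf conjugate} if some homeomorphism $h$ carries the center leaves of $f$
to those of $g$ and satisfies $hf(\mathcal L)=gh(\mathcal L)$ for each center
leaf $\mathcal L$ of $f$.

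The following theorem is due to A.~Hammerlindl \cite{HamNil}. As in that paper,
partial hyperbolicity is meant in the absolute sense, recalled in
Section~\ref{defs}.

\begin{thm}\label{main}
Let $f_0$ be a partially hyperbolic diffeomorphism of a compact
three-dimensional nilmanifold $M$. Then $\Ecs$, $\Ecu$ and $\Ec$ are uniquely
integrable, and $f_0$ is leaf conjugate to a partially hyperbolic automorphism
of $M$.
\end{thm}

\begin{cor}\label{bundle}
If $M$ is not the 3-torus, the center leaves of $f_0$ are the fibers of an
invariant circle bundle over the 2-torus, and $f_0$ acts on the base as a
hyperbolic automorphism.
\end{cor}

The existing proof has two halves. On the 3-torus, M.~Brin, D.~Burago and
S.~Ivanov showed that the strong foliations are quasi-isometric \cite{BBI}, and
the leaf conjugacy was built from this in \cite{HamTorus}. The Heisenberg
manifolds were treated in \cite{HamNil} by comparing the length of unstable
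curves with the volume of boxes. Dynamical coherence on these manifolds was also
proved by K.~Parwani \cite{Parwani}. Later, Hammerlindl and R.~Potrie treated
pointwise partial hyperbolicity, by combining these arguments with branching
foliations and a classification of Reebless foliations
\cite{Potrie,HP,HPsurvey}. We do not consider the pointwise case, in which the
theorem is false on the torus \cite{RHRHU}.

All of these proofs start from a theorem of Burago and Ivanov, valid on every
closed 3-manifold: no contractible loop is transverse to $\Ecs$
\cite{BI}. We start there as well, and otherwise use only textbook facts. The
proof has three steps.
\begin{enumerate}
\item The returns of an unstable leaf to a small box generate a semigroup which
omits the identity. Such a semigroup lies in a half-space, so a leaf in a
minimal set drifts away at linear speed.
\item Consider the part of the Franks semiconjugacy which belongs to the
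eigenvalues that dominate the center. It is constant along center-stable paths,
and by the first step it is not constant along any unstable arc. This forces it
to be a real-valued first integral of $\Ecs$, strictly monotone on unstable
leaves.
\item With the corresponding function for $f_0\inv$, this gives a map whose
fibers are the center leaves. One average along the fibers is the leaf
conjugacy.
\end{enumerate}
There are no volume estimates, no appeal to quasi-isometry, and no division
into cases according to the manifold or the eigenvalues. That the automorphism
is partially hyperbolic comes out of the second step.

Several of the ingredients are borrowed. The semiconjugacy is that of Franks
\cite{Franks}. Obtaining integrability from a comparison of growth rates is an
idea of Brin \cite{Brin}, and our use of separation by a center-stable leaf is a
variant of the half-space argument in \cite{HamNil}. The averaging is due to
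F.~B.~Fuller \cite{Fuller}; for its use in building leaf conjugacies see
\cite{HamTorus}, \cite[Section 8]{HPsurvey} and \cite{HH}. Semigroups of
transversals go back to S.~P.~Novikov \cite{Novikov}, and half-spaces in the
lattice are used to locate the leaves of two-dimensional foliations in
\cite{BBI} and \cite[Appendix A]{HP}. Lemma~\ref{semigroup} is of a kind
familiar in the study of nilpotent semigroups (compare \cite{Dong}, and
\cite{BG} for palindromes). What we believe to be new is the first step, and the
direct passage from it to the second.

Section~\ref{nil} contains the algebra. Section~\ref{defs} gives the
definitions, constructs the semiconjugacy, and states its key property as
Theorem~\ref{key}. That theorem is proved in Section~\ref{driftsec}, and
Section~\ref{conj} deduces the leaf conjugacy from it.

\section{Nilmanifolds}\label{nil}

Write $M=\Gamma\backslash G$, where $\Gamma$ is a lattice in a simply connected
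nilpotent Lie group $G$ of dimension three. In exponential coordinates, $G$ is
$\R^3$ with the product
\[ xy=x+y+\tfrac12[x,y]. \]
The bracket is zero for the torus, and is $[x,y]=(0,0,x_1y_2-x_2y_1)$ for the
Heisenberg group. The identity element is $0$, we have $x^n=nx$, and left
translations are affine maps. Let $Z$ be the span of the brackets. Then $[x,y]$
depends only on the classes of $x$ and $y$ modulo $Z$, and
\begin{equation}\label{triple}
axb=x+\tfrac12[a-b,x]+ab .
\end{equation}
We write $|x|$ for the Euclidean norm and $d$ for the distance of a
left-invariant Riemannian metric. A linear map which vanishes on $Z$ is a
homomorphism from $G$ to a vector group, and so is Lipschitz with respect to
$d$.

We use the following standard facts about lattices \cite[Chapter II]{Rag}. In a
suitable basis of $\R^3$, all elements of $\Gamma$ have rational coordinates.
The group $\Gamma\cap Z$ is a lattice in $Z$, and $\Gamma$ projects to a lattice
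in $G/Z$. Each automorphism of $\Gamma$ extends to an automorphism of $G$, which
is a linear map in our coordinates.

Let $f:G\to G$ be a lift of a diffeomorphism $f_0$ of $M$. By the last fact,
there is an automorphism $\Phi$ of $G$ with $\Phi(\Gamma)=\Gamma$ and
$f(gx)=\Phi(g)f(x)$ for $g\in\Gamma$. Hence
\begin{equation}\label{error}
f(x)=\Phi(x)\,e(x),
\end{equation}
where $e:G\to G$ is continuous and $\Gamma$-invariant, and therefore bounded.
Since $\Phi$ preserves $\Gamma\cap Z$, it acts on $Z$ by $\pm1$.

\begin{lemma}\label{semigroup}
Let $\Sigma\subset\Gamma$ be a non-empty set which is closed under products and
does not contain $0$. Then there is a linear function $\ell:\R^3\to\R$ which is
non-negative and not identically zero on $\Sigma$, and such that
\[ \ell(ab)=\ell(a)+\ell(b)\qquad\text{for all } a,b\in\Sigma. \]
\end{lemma}

\begin{proof}
Suppose that $0$ is a convex combination of elements of $\Sigma$. As these have
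rational coordinates, the weights can be taken rational. Clearing denominators
gives $a_1+\dots+a_m=0$ with $a_i\in\Sigma$, repetitions allowed. By
\eqref{triple} we have $axa=x+2a$, so $\Sigma$ contains the palindrome
\[ a_1\cdots a_m\,a_m\cdots a_1=2(a_1+\dots+a_m)=0, \]
a contradiction. Thus $0$ is not in the convex hull of $\Sigma$, and some
non-zero linear function $\ell$ on the span of $\Sigma$ is non-negative on
$\Sigma$. Extend it to $\R^3$. For $a,b\in\Sigma$ and all $n\ge1$,
\[ 0\le\ell(a^nb^n)=n\,\ell(a+b)+\tfrac12n^2\,\ell([a,b]). \]
Hence $\ell([a,b])\ge0$, and exchanging $a$ and $b$ gives $\ell([a,b])=0$.
\end{proof}

\section{Definitions and Dependencies}\label{defs}

A $C^1$ diffeomorphism $f_0$ of a closed 3-manifold is \emph{partially
hyperbolic} if there are a continuous invariant splitting
$TM=\Eu\oplus\Ec\oplus\Es$ into line bundles and constants
$0<\lambda<\hat\gamma<1<\gamma<\mu$ and $\Cph>1$ such that
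\[
\|Df_0^nv^s\|\le\Cph\lambda^n,\qquad
\Cph\inv\hat\gamma^n\le\|Df_0^nv^c\|\le\Cph\gamma^n,\qquad
\Cph\inv\mu^n\le\|Df_0^nv^u\|
\]
for all $n\ge0$ and all unit vectors $v^s\in\Es$, $v^c\in\Ec$, $v^u\in\Eu$. The
inverse of such a map is again partially hyperbolic. Put $\Ecs=\Ec\oplus\Es$ and
$\Ecu=\Ec\oplus\Eu$. A \emph{$cs$-path} is a piecewise $C^1$ path tangent to
$\Ecs$. A bundle is \emph{uniquely integrable} if it is tangent to a foliation
and every path tangent to it stays in one leaf. This always holds for $\Eu$ and
$\Es$ \cite{HPS}.

The one substantial result that we quote is the following.

\begin{prop}[Burago--Ivanov {\cite[Section 2]{BI}}]\label{BI}
For a partially hyperbolic diffeomorphism of a closed 3-manifold, no closed
$C^1$ curve in the universal cover is everywhere transverse to $\Ecs$.
\end{prop}

Indeed, on a finite cover where the bundles are orientable, Burago and Ivanov
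construct Reebless foliations whose tangent planes are arbitrarily close to
$\Ecs$. A closed curve transverse to $\Ecs$ is transverse to one of these
foliations, so it is not contractible, by Novikov's theorem
\cite{Novikov,Solodov}. These statements are also collected in
\cite[Section 2]{Parwani}.

\medskip

From now on, $f_0$ is partially hyperbolic on $M=\Gamma\backslash G$, and $f$,
$\Phi$ and $e$ are as in Section~\ref{nil}. We work on $G$, where the three
bundles can be oriented. Let $\psi^u_t$ and $\psi^s_t$ be the unit speed flows
along $\Eu$ and $\Es$. Let $\Gamma_0\subset\Gamma$ be the subgroup, of index at
most two, which preserves the orientation of $\Eu$.

Call a vector \emph{positive} if its $\Eu$-component is positive. Write
$p\prec q$ if there is a non-constant piecewise $C^1$ path from $p$ to $q$ all
of whose one-sided velocities are positive. This relation is transitive and
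$\Gamma_0$-invariant, and $p\prec\psi^u_t(p)$ for $t>0$. It is open in
$G\times G$, since adding a small affine function of the parameter to such a
path keeps its velocities positive. The corners of a positive loop can be
rounded off, so Proposition~\ref{BI} gives
\begin{equation}\label{irreflexive}
p\not\prec p\qquad\text{for all }p\in G.
\end{equation}

Next we construct the semiconjugacy. Fix $\beta\in(\gamma,\mu)$ which is not the
modulus of an eigenvalue of $\Phi$. Split $\R^3=V^u\oplus V'$ into
$\Phi$-invariant subspaces on which the eigenvalues have modulus greater than
$\beta$ and less than $\beta$, respectively. For the moment $V^u$ may have any
dimension, including zero. Let $\pi^u$ be the projection onto $V^u$ along $V'$.
As $Z\subset V'$, it is a homomorphism from $G$ to the additive group $V^u$, and
\eqref{error} gives $\pi^uf=\Phi\pi^u+\pi^ue$. Define $H^u:G\to V^u$ by the
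uniformly convergent series
\[ H^u=\pi^u+\sum_{n\ge0}\Phi^{-n-1}\circ\pi^u\circ e\circ f^n . \]
Then
\begin{equation}\label{semi}
H^uf=\Phi H^u,\qquad
H^u-\pi^u\ \text{is continuous and $\Gamma$-invariant.}
\end{equation}
Let $R=\sup|H^u-\pi^u|$.

\begin{thm}\label{key}
The space $V^u$ is a line and the bundle $\Ecs$ is uniquely integrable. The map
$H^u$ is constant on each center-stable leaf, and restricts to a homeomorphism
from each unstable leaf onto $V^u$.
\end{thm}

Section~\ref{conj} uses only the statement of this theorem, and can be read
before its proof.

\section{Linear Drift}\label{driftsec}

In this section we write $\psi_t$ for $\psi^u_t$. The first proposition makes no
use of the map $f$ beyond \eqref{irreflexive}.

\begin{prop}\label{drift}
Let $X\subset G$ be a non-empty, closed, $\Gamma$-invariant union of unstable
leaves. Then there are $p\in X$, $c>0$ and times $t_i\to\infty$ such that
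\[ |p\inv\psi_{t_i}(p)|\ge c\,t_i . \]
\end{prop}

\begin{proof}
Replace $X$ by a subset which is the preimage of a minimal set of the flow
induced by $\psi_t$ on $\Gamma_0\backslash G$. Fix $o\in X$. Since $\prec$ is
open, $o$ has a bounded open neighbourhood $B$ such that
\[ \psi_{-1}(x)\prec o\prec\psi_1(x)\qquad\text{for all }x\in B. \]
Call $g\in\Gamma_0$ a \emph{return} if $\psi_t(x)\in gB$ for some $x\in B\cap X$
and $t>2$. Returns exist by minimality, and each of them satisfies
\[ o\prec\psi_1(x)\prec\psi_{t-1}(x)\prec go. \]
The condition $o\prec go$ is preserved under products. By \eqref{irreflexive},
the semigroup $\Sigma$ generated by the returns does not contain $0$. Let $\ell$
be given by Lemma~\ref{semigroup}. Being additive and not identically zero on
$\Sigma$, it is positive on some return $a$. Choose $p\in B\cap X$ and $T>2$
with $\psi_T(p)\in aB$, and let $U=B\cap\psi_{-T}(aB)$.

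An orbit in a minimal set visits a neighbourhood of its initial point with
bounded gaps. So there are a constant $T'$, times $t_i$ and elements
$g_i\in\Gamma_0$, with $t_0=0$ and $g_0=0$, such that
\[ T+2<t_{i+1}-t_i\le T'\qquad\text{and}\qquad\psi_{t_i}(p)\in g_iU. \]
The orbit of $p$ is in $g_iaB$ at time $t_i+T$, and in $g_{i+1}B$ at time
$t_{i+1}$. Hence $g_{i+1}=g_i\,a\,b_i$ for some return $b_i$, and
\[ \ell(g_i)\ge i\,\ell(a)\ge\ell(a)\,t_i/T'. \]
Finally, put $w_i=p\inv\psi_{t_i}(p)$. Then $g_i=p\,w_i\,u_i\inv$ with $u_i$ in
the bounded set $U$, and \eqref{triple} gives $|g_i|\le C(1+|w_i|)$ for a
constant $C$. Thus $|w_i|\ge c\,t_i$ for some $c>0$ and all large $i$.
\end{proof}

We now bring in the dynamics, through two growth estimates.

\begin{lemma}\label{csconst}
$H^u$ is constant along every $cs$-path.
\end{lemma}

\begin{proof}
If a $cs$-path joins $p$ to $q$, then $d(f^np,f^nq)=O(\gamma^n)$. As $\pi^u$ is
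Lipschitz and $H^u-\pi^u$ is bounded,
\[ H^u(p)-H^u(q)=\Phi^{-n}\bigl(H^u(f^np)-H^u(f^nq)\bigr)
   =O(\beta^{-n}\gamma^n), \]
and this tends to zero.
\end{proof}

\begin{lemma}\label{slow}
There is $C>0$ such that, if $H^u(p)=H^u(q)$ and $d(p,q)\le1$, then
\[ |f^n(p)\inv f^n(q)|\le C\beta^n\qquad\text{for all }n\ge0. \]
\end{lemma}

\begin{proof}
All bounds below are uniform in $p$ and $q$. Put $w_n=f^n(p)\inv f^n(q)$. By
\eqref{semi} we have $H^u(f^np)=H^u(f^nq)$, so $|\pi^uw_n|\le2R$. By
\eqref{error} and \eqref{triple},
\[ w_{n+1}=e(f^np)\inv\,\Phi(w_n)\,e(f^nq)=\Phi w_n+[c_n,\Phi w_n]+O(1) \]
for a bounded sequence $c_n$. The spectral radius of $\Phi$ on $V'$ is less than
$\beta$. Hence a recursion $v_{n+1}=\Phi v_n+O(\beta^n)$ with bounded $v_0$, in
either $V'$ or $V'/Z$, implies $v_n=O(\beta^n)$. Apply this to the
$V'$-component of $w_n$, first in $V'/Z$, where the bracket disappears. We find
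that $w_n=O(\beta^n)$ modulo $Z$. The bracket term is therefore $O(\beta^n)$,
and a second application, in $V'$, finishes the proof.
\end{proof}

\begin{prop}\label{nonconst}
$H^u$ is not constant on any non-degenerate unstable arc. In particular, it is
not constant on any non-empty open set, and $V^u\ne0$.
\end{prop}

\begin{proof}
Let $X$ be the union of the unstable leaves on which $H^u$ is constant. This set
is closed and $\Gamma$-invariant. Suppose that $H^u$ is constant on an unstable
arc $J$. Then it is constant on each of the arcs $f^n(J)$, whose lengths tend to
infinity. Move their midpoints into a compact set by elements of $\Gamma$. Any
limit point lies in $X$, so $X$ is non-empty.

Take $p$, $c$ and $t_i$ from Proposition~\ref{drift}, and let $n_i$ be the least
integer with $\Cph t_i\le\mu^{n_i}$. The image under $f^{-n_i}$ of the unstable
arc from $p$ to $\psi_{t_i}(p)$ has length at most one, and $H^u$ is constant on
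it. For large $i$, Lemma~\ref{slow} applied to its endpoints gives
\[ c\,\Cph\inv\mu^{n_i-1}\le c\,t_i\le|p\inv\psi_{t_i}(p)|\le C\beta^{n_i}. \]
This is impossible, since $\beta<\mu$ and $n_i\to\infty$.
\end{proof}

The next proof uses three classical facts about an ordinary differential
equation with continuous right-hand side \cite[Chapter II]{Hartman}. Local
solutions exist (Peano). The values at a given time of the solutions with a
given initial value form a connected set (Kneser). If a solution is unique, then
solutions of nearby initial value problems are close to it.

\begin{lemma}\label{leaves}
$\Ecs$ is uniquely integrable. Each of its leaves is a properly embedded surface
in $G$ which meets each unstable leaf at most once.
\end{lemma}

\begin{proof}
Work in a small box with smooth coordinates $(v,z)\in\R^2\times\R$, in which the
vertical vector $\partial_z$ is positive and $\Ecs$ is given by
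$dz=\omega(v,z)\,dv$ with $\omega$ continuous. A short $C^1$ path $v(t)$ lifts
to a $cs$-path, from any initial point over $v(0)$, by solving
\begin{equation}\label{ode}
\dot z=\omega(v,z)\,\dot v .
\end{equation}
So every point near the middle of a vertical segment is joined to that segment
by a $cs$-path. By Lemma~\ref{csconst} and Proposition~\ref{nonconst}, $H^u$ is
not constant on any vertical segment. On the other hand, the endpoints of all
lifts of a given path from a given point form a connected subset of a vertical
line, and $H^u$ is constant on this subset. Therefore lifts are unique, and they
depend continuously on the data.

Let $(v,\phi(v,s))$ be the endpoint of the lift, starting at $(0,s)$, of the
straight segment from $0$ to $v$. The map $(v,s)\mapsto(v,\phi(v,s))$ is
continuous and injective, so it is a chart near the origin. In this chart $H^u$
is a function of $s$ alone, and is constant on no interval. Hence $s$ is
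constant along every $cs$-path in the chart. Applying this to lifts of lines in
the $v$-plane shows that $\partial_v\phi=\omega(v,\phi)$. The graphs of the
functions $\phi(\cdot,s)$ are thus $C^1$ surfaces tangent to $\Ecs$, and they
are the plaques of the required foliation.

Now let $p$ and $p'$ lie in one plaque. They are joined by a solution of
\eqref{ode}. Adding a small constant $\eps>0$ to the right-hand side produces a
positive path from $p$ to a point as close to $p'$ as we wish. As $\prec$ is
open, $p'\prec q$ implies $p\prec q$. So the set $\{q:p\prec q\}$ depends only
on the leaf of $p$, and by \eqref{irreflexive} it is disjoint from that leaf. It
follows that a leaf meets each unstable leaf, and each vertical segment, at most
once. In particular, it meets each chart in at most one plaque, and so is
properly embedded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{key}]
By Lemmas~\ref{csconst} and \ref{leaves}, $\Ecs$ is uniquely integrable and
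$H^u$ is constant on its leaves. For points $x$ and $y$ of a vector space, let
$\overline{xy}$ denote the straight segment between them.

Let $p,q,r$ lie in this order on an unstable leaf, and let $L$ be the
center-stable leaf of $q$. The unstable arc from $p$ to $r$ crosses $L$ exactly
once, and transversally. Since $L$ is a properly embedded surface in $\R^3$, the
points $p$ and $r$ lie on opposite sides of it, and $\overline{pr}$ contains a
point $y\in L$. Now $H^u(q)=H^u(y)$, the map $\pi^u$ is linear, and
$|H^u-\pi^u|\le R$. Hence $H^u(q)$ is within distance $2R$ of
$\overline{H^u(p)H^u(r)}$. The same holds for the triple $f^np,f^nq,f^nr$.
Applying $\Phi^{-n}$, whose norm on $V^u$ tends to zero, we conclude that
\[ H^u(q)\in\overline{H^u(p)H^u(r)}. \]
Together with Proposition~\ref{nonconst}, this shows that $H^u$ is injective on
each unstable leaf, and maps each unstable arc into a straight line.

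Every point has an open neighbourhood in which all center-stable plaques meet a
single unstable arc, and $H^u$ maps this neighbourhood into a line. If two such
neighbourhoods overlap, the two lines agree, because $H^u$ is not constant on
the overlap. As $G$ is connected, $H^u(G)$ lies in one line. But $H^u$ is at
bounded distance from the surjection $\pi^u$, and $V^u\ne0$. So $\dim V^u=1$.

Finally, $|H^u(\psi_1x)-H^u(x)|$ is a positive, continuous, $\Gamma_0$-invariant
function of $x$, so it is bounded away from zero. The restriction of $H^u$ to an
unstable leaf, being strictly monotone, is therefore onto $V^u$.
\end{proof}

\section{The Leaf Conjugacy}\label{conj}

Apply Theorem~\ref{key} to $f\inv$ as well, using a constant $\hat\beta\inv$ in
place of $\beta$, where $\hat\beta\in(\lambda,\hat\gamma)$. This shows that
$\Ecu$ is uniquely integrable, and gives a line $V^s$, a projection $\pi^s$ and
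a map $H^s:G\to V^s$. The map $H^s$ satisfies the analogue of \eqref{semi}, is
constant on center-unstable leaves, and takes each stable leaf homeomorphically
onto $V^s$.

Thus $\Phi$ has exactly one eigenvalue of modulus greater than $\beta$, and
exactly one of modulus less than $\hat\beta$. Let $V^c$ be the eigenline of the
third. The left translates of $V^u$, $V^c$ and $V^s$ make $\Phi$ partially
hyperbolic. Since $Z\subset V^c$, either $G$ is abelian or $V^c=Z$. In both
cases the center leaves of $\Phi$ are the lines $x+V^c$. These are the fibers of
the homomorphism $\pi=\pi^u+\pi^s$ from $G$ to the additive group
$V^u\oplus V^s$. The map $H=H^u+H^s$ satisfies
\[ Hf=\Phi H,\qquad H-\pi\ \text{is continuous and $\Gamma$-invariant.} \]

The bundle $\Ec=\Ecs\cap\Ecu$ is uniquely integrable because $\Ecs$ and $\Ecu$
are. Let $\varphi_t$ be the unit speed flow along it. Then $H$ is constant on
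the orbits of $\varphi_t$, and each element of $\Gamma$ either commutes with
this flow or reverses it.

\begin{lemma}\label{fibers}
Each fiber of $H$ is a single center leaf, homeomorphic to a line. For every
$K>0$ there is $T>0$ such that
\[ d\bigl(\varphi_{-T}(x),\varphi_T(x)\bigr)>K\qquad\text{for all }x\in G. \]
\end{lemma}

\begin{proof}
Given $x\in G$ and a small $\eps>0$, consider the map
\[ (-\eps,\eps)^3\to G,\qquad(a,b,t)\mapsto\varphi_t\,\psi^s_b\,\psi^u_a(x). \]
The value of $H^u$ at the image point determines $a$, the value of $H^s$ then
determines $b$, and short center arcs are embedded. So this map is injective. By
invariance of domain its image is a neighbourhood $N_x$ of $x$, and each fiber
of $H$ which meets $N_x$ does so in one center arc of length $2\eps$. Each fiber
is therefore an embedded one-manifold whose components are center leaves.

Fix $v^u\in V^u$ and $v^s\in V^s$. Slide a point of $G$ along its unstable leaf
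until $H^u=v^u$, and then along its stable leaf until $H^s=v^s$. The second move
does not change $H^u$, and both stopping times are continuous by strict
monotonicity. This retracts $G$ onto the fiber over $v^u+v^s$. A retract of
$\R^3$ is contractible, so the fiber is a single line.

On the closed set $Y=\{(p,q):H(p)=H(q)\}$ we may now define $\tau(p,q)$ by
$q=\varphi_{\tau(p,q)}(p)$. If $(p',q')\in Y$ is close to $(p,q)$, then
$\varphi_{\tau(p,q)}(p')$ and $q'$ lie in $N_q$ and in the same fiber, so
$|\tau(p',q')-\tau(p,q)|<2\eps$. Thus $|\tau|$ is locally bounded. It is also
$\Gamma$-invariant, and the pairs in $Y$ with $d(p,q)\le K$ form a compact set
modulo $\Gamma$. Take $2T$ larger than the supremum of $|\tau|$ on this set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Regard $H(x)-\pi(x)$ as an element of $G$, and let $k(x)$ be the group product
\[ k(x)=x\,\bigl(H(x)-\pi(x)\bigr). \]
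The continuous map $k$ commutes with $\Gamma$, moves points a bounded distance,
and satisfies $\pi k=H$. By Lemma~\ref{fibers}, there is $T>0$ such that
$k(\varphi_{-T}x)\ne k(\varphi_Tx)$ for all $x$. Using the vector space
structure of $\R^3$, define
\[ h(x)=\frac1{2T}\int_{-T}^{T}k(\varphi_tx)\,dt . \]
This map is continuous and $\pi h=H$. It commutes with $\Gamma$, because left
translations are affine and the interval of integration is symmetric. The curve
$t\mapsto h(\varphi_tx)$ moves in the line $\pi\inv(H(x))$ with continuous
velocity
\[ \frac1{2T}\bigl(k(\varphi_{t+T}x)-k(\varphi_{t-T}x)\bigr)\ne0. \]
So $h$ is injective on each fiber of $H$. It sends distinct fibers into distinct
lines, and hence is injective on $G$.

It follows that $h$ descends to a continuous injection $h_0:M\to M$. By
invariance of domain, $h_0$ is a homeomorphism, and then so is $h$. Since
$\pi h=H$, it maps each center leaf $\mathcal L=H\inv(v)$ of $f$ onto the center
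leaf $\pi\inv(v)$ of $\Phi$, and
\[ hf(\mathcal L)=h\bigl(H\inv(\Phi v)\bigr)=\pi\inv(\Phi v)
   =\Phi h(\mathcal L). \]
Thus $h_0$ is a leaf conjugacy from $f_0$ to the automorphism of $M$ induced by
$\Phi$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{bundle}]
Here $V^c=Z$, so $\pi$ descends to a circle bundle
\[ \pi_0:M\to(V^u\oplus V^s)/\pi(\Gamma) \]
over a 2-torus, on which $\Phi$ induces a hyperbolic automorphism $A$. The
fibers of the circle bundle $\pi_0h_0$ are the center leaves of $f_0$, and
$\pi_0h_0f_0=A\pi_0h_0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG}
V.~G. Bardakov and K.~Gongopadhyay,
\emph{Palindromic width of free nilpotent groups}, arXiv:1303.1129.

\bibitem{Brin}
M.~Brin, \emph{On dynamical coherence},
Ergodic Theory Dynam. Systems \textbf{23} (2003), 395--401.

\bibitem{BBI}
M.~Brin, D.~Burago and S.~Ivanov,
\emph{Dynamical coherence of partially hyperbolic diffeomorphisms of the
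3-torus}, J. Mod. Dyn. \textbf{3} (2009), 1--11.

\bibitem{BI}
D.~Burago and S.~Ivanov,
\emph{Partially hyperbolic diffeomorphisms of 3-manifolds with abelian
fundamental groups}, J. Mod. Dyn. \textbf{2} (2008), 541--580.

\bibitem{Dong}
R.~Dong, \emph{The Identity Problem in nilpotent groups of bounded class},
arXiv:2208.02164.

\bibitem{Franks}
J.~Franks, \emph{Anosov diffeomorphisms},
Global Analysis, Proc. Sympos. Pure Math. \textbf{14}, Amer. Math. Soc., 1970,
61--93.

\bibitem{Fuller}
F.~B. Fuller, \emph{On the surface of section and periodic trajectories},
Amer. J. Math. \textbf{87} (1965), 473--480.

\bibitem{HH}
L.~Hall and A.~Hammerlindl, \emph{Partially hyperbolic surface endomorphisms},
Ergodic Theory Dynam. Systems \textbf{41} (2021), 272--282.

\bibitem{HamTorus}
A.~Hammerlindl, \emph{Leaf conjugacies on the torus},
Ergodic Theory Dynam. Systems \textbf{33} (2013), 896--933.

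\bibitem{HamNil}
A.~Hammerlindl, \emph{Partial hyperbolicity on 3-dimensional nilmanifolds},
Discrete Contin. Dyn. Syst. \textbf{33} (2013); arXiv:1103.3724.

\bibitem{HP}
A.~Hammerlindl and R.~Potrie,
\emph{Pointwise partial hyperbolicity in three-dimensional nilmanifolds},
J. Lond. Math. Soc. (2) \textbf{89} (2014), 853--875.

\bibitem{HPsurvey}
A.~Hammerlindl and R.~Potrie,
\emph{Partial hyperbolicity and classification: a survey},
Ergodic Theory Dynam. Systems \textbf{38} (2018), 401--443.

\bibitem{Hartman}
P.~Hartman, \emph{Ordinary differential equations}, Wiley, 1964.

\bibitem{HPS}
M.~W. Hirsch, C.~C. Pugh and M.~Shub, \emph{Invariant manifolds},
Lecture Notes in Math. \textbf{583}, Springer, 1977.

\bibitem{Manning}
A.~Manning, \emph{There are no new Anosov diffeomorphisms on tori},
Amer. J. Math. \textbf{96} (1974), 422--429.

\bibitem{Novikov}
S.~P. Novikov, \emph{The topology of foliations},
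Trudy Moskov. Mat. Obshch. \textbf{14} (1965), 248--278.

\bibitem{Parwani}
K.~Parwani,
\emph{On 3-manifolds that support partially hyperbolic diffeomorphisms},
Nonlinearity \textbf{23} (2010), 589--606.

\bibitem{Potrie}
R.~Potrie, \emph{Partial hyperbolicity and foliations in $\mathbb T^3$},
J. Mod. Dyn. \textbf{9} (2015), 81--121.

\bibitem{Rag}
M.~S. Raghunathan, \emph{Discrete subgroups of Lie groups}, Springer, 1972.

\bibitem{RHRHU}
F.~Rodriguez Hertz, J.~Rodriguez Hertz and R.~Ures,
\emph{A non-dynamically coherent example on $\mathbb T^3$},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{33} (2016), 1023--1032.

\bibitem{Solodov}
V.~V. Solodov, \emph{Components of topological foliations},
Mat. Sb. (N.S.) \textbf{119} (1982), 340--354.

\end{thebibliography}

\end{document}
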